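\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\widehat{\mathcal{K}}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ER}{\mathcal{E}_{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\f}{\frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Ground states on arbitrary metric graphs]{Doubly nonlinear Schr\"odinger ground states on arbitrary metric graphs: bounded dimension and polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

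\begin{abstract}
We study ground states of prescribed mass for the focusing NLS energy on non--compact metric graphs, with or without delta nonlinearities at the vertices, under no assumption on the topology or on the metric. We prove that every ground state is determined by its frequency and by at most $K$ local averages, where $K$ depends only on the exponents. As a consequence, the ground state level can be computed up to an error $\eps$ in time polynomial in $1/\eps$ and in the size of the graph. Moreover, existence and non--existence of ground states can be decided in time polynomial in the size of the graph and in the inverse distance from the transition between them. If the sign of the standard nonlinearity is reversed, computing the level is NP--hard for a range of exponents.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is about the minimization of the energy
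\begin{equation}\label{F}
F_{p,q}(u,\G)=\f12\int_\G|u'|^2\,dx-\f1p\int_\G|u|^p\,dx-\f\tau q\sum_{\vv\in V}|u(\vv)|^q
\end{equation}
on the space
\[
H^1_\mu(\G):=\{u\in H^1(\G)\,:\,\|u\|_2^2=\mu\}.
\]
The metric graph $\G=(V,E)$ is connected and has finitely many edges, at least one of which is a half--line. We call such a graph \emph{non--compact}. Loops and multiple edges are allowed. We take
\[
2<p<6,\qquad 2<q<4,\qquad \tau\in\{0,1\},
\]
so that both the doubly nonlinear problem ($\tau=1$) and the standard one ($\tau=0$) are covered. We set
\[
\F_{p,q}(\mu,\G):=\inf_{u\in H^1_\mu(\G)}F_{p,q}(u,\G),
\]
and we call \emph{ground state} any function attaining the infimum. Since passing to $|u|$ does not raise the energy, all functions will be real valued.

The basic question of the theory is to tell, from $\G$ and $\mu$, whether ground states exist. For $\tau=0$ it was raised by Adami, Serra and Tilli \cite{AST1,AST2}. They found a topological obstruction to existence, Assumption (H), and showed that in its absence the answer may depend on the lengths of the edges. For $\tau=1$ the problem is solved on the line \cite{BD0} and on star graphs \cite{ABD}, where all solutions are explicit. On general graphs, Boni and Dovetta \cite{BD} identified topological features that govern existence for small and for large masses, and showed by examples that in between the metric is decisive. Classifications of solutions are available on some special graphs, see e.g.\ \cite{ACT} and the review \cite{KNP}. Ground states need not be unique \cite{DST1,D}.

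For a general graph and a general mass, the available tool is a comparison with the energy $\ER=\ER(\mu)<0$ of the soliton of mass $\mu$ on the line. One always has $\F_{p,q}(\mu,\G)\le\ER$, and strict inequality implies existence \cite{AST2,BD}. To use this criterion one has to find the global minimum of a non--convex functional, with a number of unknowns that grows with the graph. Gradient flows \cite{BDL} compute stationary states, but do not certify global minimality. An exhaustive search takes time exponential in the number of edges. One might thus suspect that the problem is intractable in general. We show that it is not.

\smallskip
We first describe the averages which determine a ground state. For $\lambda>0$ let $\|w\|_\lambda^2:=\int_\G|w'|^2+\lambda w^2\,dx$. Let $A_1$ be the operator $-d^2/dx^2+\lambda$ with Kirchhoff conditions, and let $A_2$ be the Dirichlet--to--Neumann matrix on $\R^V$, given by $\langle g,A_2g\rangle=\min\{\|w\|_\lambda^2:w_{|V}=g\}$. Fix once and for all an integer $k>1/(\min\{p,q\}-2)$. A \emph{probe at frequency $\lambda$} is one of the linear functionals
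\begin{equation}\label{probes}
w\mapsto\big((1+sA_1)^{-k}w\big)(x),\qquad w\mapsto\big((1+sA_2)^{-k}w_{|V}\big)(\vv),
\end{equation}
where $x\in\G$, $\vv\in V$ and $s\in2^{\Z}$. Thus a probe is an average of $w$, specified by a point and a dyadic scale.

Given some probes $\ell_i$ and compatible values $y_i\in\R$, consider the affine space $\{w\in H^1(\G):\ell_i(w)=y_i\ \forall i\}$. Let $w_0$ be its element of least norm $\|\cdot\|_\lambda$, and let $w_{j+1}$ be the minimizer on it of
\begin{equation}\label{iteration}
w\mapsto\f12\|w\|_\lambda^2-\int_\G|w_j|^{p-2}w_j\,w\,dx-\tau\sum_{\vv\in V}|w_j(\vv)|^{q-2}w_j(\vv)\,w(\vv).
\end{equation}
Each step of this iteration is a linear problem.

\begin{theorem}\label{thm:red}
There exists $K=K(p,q)$ with the following property. Let $\G$ be any non--compact graph, let $\mu>0$, and let $u$ be a ground state at mass $\mu$ with Lagrange multiplier $\lambda$. Then $\lambda>0$, and there are at most $K$ probes $\ell_i$ at frequency $\lambda$ such that the iteration \eqref{iteration} with $y_i=\ell_i(u)$ satisfies
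\[
\|w_j-u\|_\lambda\le2^{-j}\|u\|_\lambda\qquad\text{for every }j\ge0.
\]
Moreover, the second differential at $u$ of $F_{p,q}+\f\lambda2\|\cdot\|_2^2$ is positive definite on $\bigcap_i\ker\ell_i$. In particular, its null space has dimension at most $K$.
\end{theorem}

The constant $K$ does not depend on the mass, on the number of edges, on the degrees of the vertices or on the lengths. The theorem gives a necessary and sufficient condition with a bounded number of parameters: ground states at mass $\mu$ exist if and only if one of the iterations \eqref{iteration} with at most $K$ probes converges to a function of mass $\mu$ and energy at most $\ER$.

The next two results show that this condition can be checked efficiently. We fix rational $p,q,\mu$, consider graphs with rational edge lengths, and denote by $|\G|$ the number of bits needed to write down $\G$. Running times count bit operations, and accuracies $\eps$ are inverses of positive integers.

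\begin{theorem}\label{thm:level}
There is an algorithm which, given a non--compact graph $\G$ and $\eps$, computes $\F_{p,q}(\mu,\G)$ up to an error $\eps$ in time at most $C(|\G|/\eps)^C$, where $C=C(p,q,\mu)$. It also returns a piecewise linear function whose multiple of mass $\mu$ has energy at most $\F_{p,q}(\mu,\G)+\eps$.
\end{theorem}

Approximating the level does not by itself prove non--existence, because in that case the level is exactly $\ER$. To obtain an answer in both directions, we measure the distance from the transition. Let $\K$ be the union of the bounded edges and of the initial unit segments of the half--lines, and add a potential well of depth $\sigma\in\R$ on $\K$:
\[
F^\sigma(u):=F_{p,q}(u,\G)-\f\sigma2\int_{\K}u^2\,dx .
\]
By Lemma \ref{lem:ex} below there is a \emph{critical depth} $\sigma_*=\sigma_*(\mu,\G)\in[-\infty,+\infty]$ such that $F^\sigma$ has ground states at mass $\mu$ if $\sigma>\sigma_*$ and has none if $\sigma<\sigma_*$.

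\begin{theorem}\label{thm:dec}
There is an algorithm which, given a non--compact graph $\G$ and $\eps$, runs in time at most $C(|\G|/\eps)^C$, $C=C(p,q,\mu)$, and returns a true statement among the following:
\begin{itemize}
\item[(i)] ground states of $F_{p,q}$ at mass $\mu$ exist;
\item[(ii)] ground states of $F_{p,q}$ at mass $\mu$ do not exist;
\item[(iii)] $|\sigma_*(\mu,\G)|\le\eps$.
\end{itemize}
Hence, whenever $\sigma_*\neq0$, the existence problem is decided in time polynomial in $|\G|$ and $1/|\sigma_*|$.
\end{theorem}

These results are specific to focusing nonlinearities. Consider the energy with a defocusing standard term, studied on the line in \cite{BBDT},
\[
F^-_{p,q}(u,\G):=\f12\int_\G|u'|^2\,dx+\f1p\int_\G|u|^p\,dx-\f1q\sum_{\vv\in V}|u(\vv)|^q .
\]

\begin{theorem}\label{thm:hard}
Let $p,q,\mu$ be rational, with $2<q<4$, $q<p<q+2$ and $\mu>0$. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm computes $\inf_{H^1_\mu(\G)}F^-_{p,q}$ up to an error $\eps$, on all non--compact graphs, in time polynomial in $|\G|$ and $1/\eps$.
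\end{theorem}

Let us state what our results do not give. The constant $K$, and with it the degree of the polynomials, is large, so that the algorithms are not meant for practical use. The dependence on the accuracy is polynomial in $1/\eps$, not in $\log(1/\eps)$. The case $\sigma_*=0$ is not decided, and $|\sigma_*|$ can be very small, for instance when $\G$ has very long bounded edges.

\smallskip
The proof of Theorem \ref{thm:red} rests on a cancellation. A ground state $u$ has least action among the solutions at its frequency, as observed in \cite{DST2}. For $r=p$ and $r=q$, this yields a Sobolev inequality $S\|w\|_r^2\le\|w\|_\lambda^2$ with a constant $S$ expressed through $u$. By a bound of Cwikel--Lieb--Rozenblum type, the number of directions along which the potential $W=|u|^{r-2}$ matters is controlled by
\[
S^{-r/(r-2)}\int W^{r/(r-2)} .
\]
Both factors depend heavily on the graph, but their product is bounded in terms of $p$ and $q$. The directions in question are eigenfunctions depending on the unknown $u$. The second point of the proof is that they can be replaced by probes, which form a short list known in advance.

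Several ingredients are classical. That a Sobolev inequality for a Markov generator implies a bound on the number of eigenvalues is due to Li--Yau and Levin--Solomyak \cite{LY,LS}, see also \cite{FLS}. Our splitting at a variable scale is in the spirit of the proofs by Cwikel and Rumin, for which we refer to \cite{Fr}. The greedy choice of the probes is a form of column selection \cite{DRVW}. The iteration \eqref{iteration} is a Lyapunov--Schmidt reduction, and exhaustive search in a subspace of low dimension is a known algorithmic device \cite{ABS}. We are not aware of an earlier reduction whose dimension is independent of the graph, nor of an earlier polynomial bound for this problem, even for $\tau=0$.

\smallskip
Section \ref{sec:prel} contains preliminary facts. Theorems \ref{thm:red}, \ref{thm:level}, \ref{thm:dec} and \ref{thm:hard} are proved in Sections \ref{sec:red}, \ref{sec:level}, \ref{sec:dec} and \ref{sec:hard}, respectively. Appendix \ref{sec:app} deals with discretization.

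\smallskip
\textbf{Notation.} We set $n:=\#V+\#E$. The letters $c,C$ denote positive constants depending only on $p,q,\mu$, and in Section \ref{sec:red} only on $p,q$. The letter $P$ denotes a quantity of the form $Cn^C$. All of them may change from line to line.

\section{Preliminaries}\label{sec:prel}

We write $\F^\sigma$ for the infimum of $F^\sigma$ on $H^1_\mu(\G)$. We set $\lambda_0:=2|\ER|/\mu$ and fix a rational $\sigma_0\in(0,\lambda_0/8]$.

\subsection{A priori bounds and an existence criterion}
Integrating $(u^2)'$ along a path going to infinity gives
\begin{equation}\label{GN}
\|u\|_\infty^2\le2\|u\|_2\|u'\|_2 .
\end{equation}
Since $p<6$ and $q<4$, it follows that for $|\sigma|\le\sigma_0$
\begin{equation}\label{apriori}
\|u\|_2^2\le\mu,\quad F^\sigma(u)\le1\qquad\Longrightarrow\qquad\|u'\|_2+\|u\|_\infty\le P .
\end{equation}
Moreover $F^\sigma(tw)\le t^2F^\sigma(w)$ for $t\ge1$. Thus, writing $\overline w:=\sqrt\mu\,w/\|w\|_2$,
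\begin{equation}\label{sub}
F^\sigma(w)\ge\f{\|w\|_2^2}{\mu}\,F^\sigma(\overline w)\qquad\text{if }0<\|w\|_2^2\le\mu .
\end{equation}
For $\sigma=0$ the next criterion is contained in \cite{AST2,BD}.

\begin{lemma}\label{lem:ex}
For every $\sigma\in\R$ we have $\F^\sigma\le\ER$, and ground states of $F^\sigma$ exist if the inequality is strict. Ground states never vanish. If they exist for some $\sigma$, they exist for every $\sigma'>\sigma$.
\end{lemma}

\begin{proof}
The inequality follows by moving truncated solitons to infinity along a half--line. By \eqref{GN}, a minimizing sequence $(u_j)$ is bounded in $H^1(\G)$. Let $u$ be a weak limit and $m:=\|u\|_2^2$. By the Brezis--Lieb lemma, $F^\sigma(u_j)=F^\sigma(u)+F^\sigma(u_j-u)+o(1)$. Since $u_j-u\to0$ locally uniformly, we can cut it off on $\K$, raising its energy by at most $o(1)$. It then becomes a sum of functions on the line with total mass $\mu-m+o(1)$. By \eqref{sub},
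\[
\F^\sigma\ge\f m\mu\F^\sigma+\Big(1-\f m\mu\Big)\ER .
\]
If $\F^\sigma<\ER$, this forces $m=\mu$, and $u$ is a ground state.

If $u$ is a ground state, so is $|u|$. At a zero of $|u|$ all outgoing derivatives are nonnegative and add up to zero, so that uniqueness for the ODE would give $u\equiv0$. Hence $u$ never vanishes, and $\F^{\sigma'}\le F^{\sigma'}(u)<\ER$ for $\sigma'>\sigma$.
\end{proof}

\subsection{Ground states and least action solutions}
Let $r_1=p$ and $r_2=q$. Let $m_1$ be the Lebesgue measure on $\G$ and $m_2$ be $\tau$ times the counting measure on $V$. For $|\sigma|\le\sigma_0<\lambda$, consider
\begin{equation}\label{action}
a(w):=\|w\|_\lambda^2-\sigma\int_{\K}w^2\,dx,\qquad I(w):=\f12a(w)-\sum_{i=1}^2\f1{r_i}\int|w|^{r_i}\,dm_i ,
\end{equation}
and set
\[
M(w):=\max_{t>0}I(tw),\qquad J:=\inf_{w\ne0}M(w).
\]
We write $M_\lambda,J_\lambda$ when needed, and note that both are non--decreasing in $\lambda$. A \emph{least action solution} is a critical point $u\neq0$ of $I$ with $I(u)=J$. Every critical point $u\ne0$ satisfies
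\begin{equation}\label{nehari}
a(u)=\sum_i\int|u|^{r_i}dm_i,\qquad M(u)=I(u)=\sum_i\Big(\f12-\f1{r_i}\Big)\int|u|^{r_i}dm_i .
\end{equation}
Dropping one of the two nonlinear terms, we also have
\begin{equation}\label{Mbound}
M(w)\le\Big(\f12-\f1{r_i}\Big)\bigg(\f{a(w)}{\|w\|^2_{L^{r_i}(m_i)}}\bigg)^{r_i/(r_i-2)},\qquad i=1,2 .
\end{equation}
The following argument is taken from \cite{DST2}.

\begin{lemma}\label{lem:action}
Let $|\sigma|\le\sigma_0$. For every $\lambda>\sigma_0$ and $w\neq0$,
\begin{equation}\label{dual}
F^\sigma(\overline w)\le M_\lambda(w)-\lambda\mu/2 .
\end{equation}
If $u$ is a ground state of $F^\sigma$ with multiplier $\lambda$, then $\lambda_0\le-2\F^\sigma/\mu\le\lambda\le P$. Moreover, $u$ is a least action solution and $\F^\sigma=J_\lambda-\lambda\mu/2$.
\end{lemma}

\begin{proof}
Since $F^\sigma(\overline w)=I(\overline w)-\lambda\mu/2$, \eqref{dual} is clear. Testing the equation with $u$ gives $\lambda\mu=-2\F^\sigma+\sum_i(1-2/r_i)\int|u|^{r_i}dm_i$, whence the bounds on $\lambda$. Finally, \eqref{dual} and \eqref{nehari} give $M_\lambda(w)\ge\F^\sigma+\lambda\mu/2=I(u)=M_\lambda(u)$ for every $w\ne0$.
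\end{proof}

\section{The universal reduction: proof of Theorem \ref{thm:red}}\label{sec:red}

We treat two settings at the same time. In each of them $X$ is a Hilbert space with scalar product $a(\cdot,\cdot)$ and norm $\|w\|:=a(w)^{1/2}$, and $I,M,J$ are defined from $a,m_1,m_2$ as above.
\begin{itemize}
\item[(G)] $X=H^1(\G)$, $a(w)=\|w\|_\lambda^2$ with $\lambda>0$, and $m_1,m_2$ are as in Section \ref{sec:prel}.
\item[(D)] $X=\R^\Omega$ for a finite set $\Omega$, and $a(w)=\sum_{x,y}c_{xy}(w_x-w_y)^2+\sum_xd_xw_x^2$ with $c_{xy}\ge0$, $d_x>0$. The measure $m_1$ has positive weights and $m_2$ has nonnegative weights.
\end{itemize}
If $m_2=0$, everything concerning it is to be omitted. Let $A_i$ be the self--adjoint operator on $L^2(m_i)$ associated with the form
\[
g\mapsto\min\{a(w):w\in X,\ w=g\ \ m_i\text{--a.e.}\}.
\]
Its spectrum is bounded away from zero. The truncation $w\mapsto\min\{w_+,1\}$ does not increase $a$, hence it does not increase these forms. By the Beurling--Deny criteria \cite[Section 1.3]{Da}, $e^{-tA_i}$ is a contraction on $L^1(m_i)$. Probes are the functionals $w\mapsto((1+sA_i)^{-k}w)(x)$, with $x$ in the support of $m_i$ and $s\in2^\Z$. In setting (G) they are those of \eqref{probes}.

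\begin{lemma}\label{lem:probes}
Let $(m,r,A)=(m_i,r_i,A_i)$ for some $i$, and let $\kappa:=r/(r-2)$. Suppose that $S>0$ and the bounded function $W\ge0$ satisfy
\[
S\|w\|_{L^r(m)}^2\le a(w)\quad\forall w\in X,\qquad\qquad S^{-\kappa}\int W^\kappa\,dm\le\Lambda .
\]
Then for every $\delta>0$ there is a set of probes, whose cardinality is bounded in terms of $p,q,\Lambda,\delta$ only, such that
\[
\int Ww^2\,dm\le\delta\,a(w)
\]
whenever all of them vanish on $w$. Their scales satisfy $c\,\delta/\|W\|_\infty\le s\le1/\min\operatorname{spec}A$.
\end{lemma}

\begin{proof}
Norms of Lebesgue spaces refer to $m$, and $R_s:=(1+sA)^{-k}$.

{\em Step 1. The norm of a probe.} We begin with Nash's argument. Let $g\in L^1\cap L^2$ with $\|g\|_1=1$, and $y(t):=\|e^{-tA}g\|_2^2$. Since $\|e^{-tA}g\|_1\le1$, H\"older's inequality gives $y^{1+1/\kappa}\le\|e^{-tA}g\|_r^2$. Hence $y'\le-2Sy^{1+1/\kappa}$ and $y(t)\le(\kappa/(2St))^\kappa$. By duality,
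\[
\|e^{-tA}\|_{L^2\to L^\infty}\le C(St)^{-\kappa/2}.
\]
Let $Q_\xi$ be the spectral projection of $A$ on $(\xi/2,\xi]$. Taking $t=1/\xi$, we get
\[
\|R_sQ_\xi w\|_\infty\le C(\xi/S)^{\kappa/2}\|R_sQ_\xi w\|_2\le CS^{-\kappa/2}\,\xi^{(\kappa-1)/2}(1+s\xi)^{-k}\|w\| .
\]
Since $0<(\kappa-1)/2=1/(r-2)<k$, we can sum over $\xi\in2^\Z$. Thus the vector $\psi_{x,s}\in X$ representing the probe $w\mapsto(R_sw)(x)$ satisfies
\begin{equation}\label{psinorm}
\|\psi_{x,s}\|^2\le CS^{-\kappa}s^{1-\kappa}.
\end{equation}

{\em Step 2. Splitting at a variable scale.} Let $\gamma:=\min\operatorname{spec}A$ and $U:=\{W>\delta\gamma/3\}$. The complement of $U$ contributes at most $\f\delta3a(w)$ to $\int Ww^2dm$. Put $\eta:=\delta/(24k)$. For $x\in U$, define $s(x)\in2^\Z$ by $\eta/2<s(x)W(x)\le\eta$, and let $\psi_x:=\psi_{x,s(x)}$. These scales lie in the stated range, and
\[
\int_UWw^2\,dm\le2\eta\sum_{j\in\Z}2^{-j}\|w-R_{2^j}w\|_2^2+2\int_UW(x)\,a(\psi_x,w)^2\,dm(x).
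\]
For every $\xi>0$ we have
\[
\sum_{j\in\Z}2^{-j}\big(1-(1+2^j\xi)^{-k}\big)^2\le\sum_{j\in\Z}2^{-j}\min\{1,2^jk\xi\}^2\le4k\xi .
\]
By the spectral theorem, the first term is thus at most $8k\eta\,a(w)=\f\delta3a(w)$. The second one equals $a(Bw,w)$, where $B$ is the nonnegative operator on $X$ given by
\[
Bw:=\int_U a(\psi_x,w)\,\psi_x\,d\nu(x),\qquad d\nu:=2W\,dm .
\]
By \eqref{psinorm},
\[
\tr B=\int_U\|\psi_x\|^2d\nu\le CS^{-\kappa}\eta^{1-\kappa}\int W^\kappa dm\le C\eta^{1-\kappa}\Lambda=:\Theta .
\]

{\em Step 3. Choice of the probes.} Let $Y$ be the span of finitely many $\psi_x$, starting with $Y=\{0\}$. Let $\Pi$ be the orthogonal projection on $Y^\perp$, and $B_Y:=\Pi B\Pi$. Suppose that $\|B_Y\|>\delta/3$. Then
\[
\int_Ua(B_Y\Pi\psi_x,\Pi\psi_x)\,d\nu=\tr B_Y^2>\f{\delta^2}9,\qquad\int_U\|\Pi\psi_x\|^2d\nu=\tr B_Y\le\Theta .
\]
So there is $x\in U$ with $a(B_Y\Pi\psi_x,\Pi\psi_x)>\f{\delta^2}{9\Theta}\|\Pi\psi_x\|^2$. Adding $\psi_x$ to $Y$ removes the direction $\Pi\psi_x$ from $Y^\perp$, and therefore lowers $\tr B_Y$ by more than $\delta^2/(9\Theta)$. This can happen at most $9\Theta^2/\delta^2$ times. When the process stops, $a(Bw,w)\le\f\delta3a(w)$ on $Y^\perp$, and the lemma follows.
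\end{proof}

Define $T:X\to X$ by
\[
a(T(w),z)=\sum_i\int|w|^{r_i-2}wz\,dm_i\qquad\forall z\in X .
\]
This map is $C^1$, and its fixed points are the critical points of $I$.

\begin{proposition}\label{prop:red}
There are $K,C,\beta_0>0$, depending only on $p,q$, such that the following holds in settings (G) and (D). For every least action solution $u$ there is a space $Y$, spanned by the representatives of at most $K$ probes, with these properties ($\Pi$ denotes the projection on $Y^\perp$).
\begin{itemize}
\item[(i)] $I''(u)(z,z)\ge\f12\|z\|^2$ for every $z\in Y^\perp$.
\item[(ii)] Let $0\le\beta\le\beta_0$, $y\in Y$, $z_0=0$ and $z_j\in Y^\perp$ satisfy
\[
\|y-(u-\Pi u)\|\le\beta\|u\|,\qquad\|z_{j+1}-\Pi T(y+z_j)\|\le\beta\|u\| .
\]
Then $\|y+z_j-u\|\le(2^{-j}+C\beta)\|u\|$ for every $j$.
\end{itemize}
Moreover, $M(w)\le(1+C\beta)J$ whenever $\|w-u\|\le\beta\|u\|$ and $\beta\le\beta_0$.
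\end{proposition}

\begin{proof}
Let $\rho:=\|u\|$ and $\kappa_i:=r_i/(r_i-2)$. By \eqref{nehari}, $2J\le\rho^2\le CJ$. Since $J\le M(w)$, \eqref{Mbound} gives the Sobolev inequalities
\[
S_i\|w\|^2_{L^{r_i}(m_i)}\le a(w),\qquad S_i:=(2J)^{1/\kappa_i},
\]
and in particular
\begin{equation}\label{sob}
\int|w|^{r_i}dm_i\le C\rho^{2-r_i}\|w\|^{r_i}\qquad\forall w\in X .
\end{equation}
For $W_i:=|u|^{r_i-2}$ we obtain the cancellation announced in the Introduction:
\[
S_i^{-\kappa_i}\int W_i^{\kappa_i}dm_i=\f1{2J}\int|u|^{r_i}dm_i\le\f{\rho^2}{2J}\le C .
\]
Let $\delta>0$, to be fixed below in terms of $p,q$. Applying Lemma \ref{lem:probes} to both measures, we find $Y$, spanned by at most $K(p,q,\delta)$ probes, such that
\begin{equation}\label{small}
\sum_i\int|u|^{r_i-2}z^2dm_i\le\delta\|z\|^2\qquad\forall z\in Y^\perp .
\end{equation}
Put $z_*:=\Pi u$ and $y_*:=u-z_*$. By the equation, the Cauchy--Schwarz inequality, \eqref{nehari} and \eqref{small},
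\[
\|z_*\|^2=a(u,z_*)=\sum_i\int|u|^{r_i-2}uz_*\,dm_i\le\rho\sqrt\delta\,\|z_*\|,
\]
so that $\|z_*\|\le\sqrt\delta\rho$.

The operator $T'(w)$ is symmetric and nonnegative. Using $|w|^{r-2}\le C(|u|^{r-2}+|w-u|^{r-2})$, H\"older's inequality and \eqref{sob}, we get
\[
a(T'(w)z,z)\le C\sum_i\int|u|^{r_i-2}z^2dm_i+C\sum_i\Big(\f{\|w-u\|}\rho\Big)^{r_i-2}\|z\|^2 .
\]
By \eqref{sob} and \eqref{small}, we can then fix $\delta_0\in(0,1)$ and $\delta\le\delta_0^2/4$, depending only on $p,q$, so that
\begin{equation}\label{contr}
\|T'(w)\|\le C_1,\qquad\|\Pi T'(w)\Pi\|\le\f12\qquad\text{whenever }\|w-u\|\le\delta_0\rho ,
\end{equation}
with $C_1=C_1(p,q)$. Taking $w=u$ proves (i).

Let $\beta_0\le\delta_0/(4+4C_1)$. If $\|z_j-z_*\|\le\delta_0\rho/2$, which is true for $j=0$, then $y+z_j$ and $y_*+z_j$ lie in the ball in \eqref{contr}. Since $z_*=\Pi T(y_*+z_*)$, it follows that
\[
\|z_{j+1}-z_*\|\le(1+C_1)\beta\rho+\f12\|z_j-z_*\|\le\delta_0\rho/2 .
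\]
By induction, $\|z_j-z_*\|\le2^{-j}\rho+2(1+C_1)\beta\rho$, and (ii) follows.

Finally, let $\|w-u\|\le\beta\rho$. If $\beta_0$ is small, then $\sum_i\int|w|^{r_i}dm_i\ge\rho^2/2$ by \eqref{sob}, so that $I(tw)\le0$ for $t\ge t_0(p,q)$. For $t\le t_0$, again by \eqref{sob}, $I(tw)\le I(tu)+C\beta\rho^2\le(1+C\beta)J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
By Lemma \ref{lem:action}, $\lambda>0$ and $u$ is a least action solution in setting (G). Take the probes given by Proposition \ref{prop:red}. The affine space $\{\ell_i=\ell_i(u)\}$ is $y_*+Y^\perp$, with $y_*=u-\Pi u$, and the iteration \eqref{iteration} reads $w_0=y_*$, $w_{j+1}=y_*+\Pi T(w_j)$. The theorem follows from (i) and from (ii) with $\beta=0$.
\end{proof}

\section{The ground state level: proof of Theorem \ref{thm:level}}\label{sec:level}

We first solve the discrete problem. Least action solutions exist in setting (D). Indeed, $M$ attains its minimum on the unit sphere, and a suitable multiple of a minimizer is a critical point of $I$.

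\begin{proposition}\label{prop:list}
Let $p,q$ be rational. Consider setting (D) with rational data of total bit length $L$. Given $\eps$, one can compute in time $C(L/\eps)^C$ a list of nonzero rational vectors which contains, for every least action solution $u$, a vector $w$ with $\|w-u\|\le\eps\|u\|$.
\end{proposition}

\begin{proof}
Let $\mathbf A$ be the matrix of $a$. There is $N\le CL^C$ such that the eigenvalues of $\mathbf A,A_1,A_2$, as well as $\|u\|$ and $\|u\|_\infty$, lie in $[2^{-N},2^N]$. For the eigenvalues this follows from Cramer's rule. For $u$, the lower bound follows from \eqref{nehari}, and the upper bound from $\|u\|^2\le CJ\le CM(w)$, with $w$ a coordinate vector. By Lemma \ref{lem:probes}, the probes in Proposition \ref{prop:red} have scales $2^j$ with $|j|\le CN$. There are polynomially many such probes. Their representatives are rational vectors, and can be computed exactly by Gaussian elimination.

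Let $\beta:=c\eps$, with $c$ a small rational. The algorithm runs through all choices of the following data:
\begin{itemize}
\item[(a)] a set of at most $K$ such probes, for which it computes $\Pi$ and an $a$--orthogonal basis of their span $Y$, with norms in $[1,2]$;
\item[(b)] a number $\rho_0=2^j$, $|j|\le N$;
\item[(c)] a vector $y\in Y$ whose coordinates are multiples of $\beta\rho_0/(2K)$ of modulus at most $2\rho_0$.
\end{itemize}
As $K$ is a constant, the number of choices is at most $C(L/\eps)^C$.

We have $T(w)=\mathbf A^{-1}f(w)$, where $f(w)_x=\sum_im_i(x)|w_x|^{r_i-2}w_x$. For each choice, the algorithm performs $\lceil\log_2(2/\eps)\rceil$ steps of
\[
z_0=0,\qquad z_{j+1}=\Pi\mathbf A^{-1}\widetilde f(y+z_j).
\]
Here $\widetilde f$ is $f$ rounded to polynomially many binary digits, enough to make the error in $z_{j+1}$ at most $\beta\rho_0$. The run is abandoned if $\|y+z_j\|>4\rho_0$, so that all numbers have polynomial length. Otherwise, the last vector $y+z_j$ is added to the list, provided it is not zero.

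Given $u$, one of the choices consists of the probes of Proposition \ref{prop:red}, of $\rho_0\le\|u\|<2\rho_0$, and of a vector $y$ within $\beta\rho_0$ of $u-\Pi u$. For this choice the iterates stay in the ball in \eqref{contr}, so the run is not abandoned. By Proposition \ref{prop:red}(ii), it ends within $\eps\|u\|$ of $u$.
\end{proof}

\begin{remark}
For $m_2=0$, equality holds in \eqref{Mbound} with $i=1$. Hence, for every fixed rational $p>2$, the best constant in $S\|w\|^2_{\ell^p(m_1)}\le a(w)$ can be computed on an arbitrary weighted graph, up to a factor $1+\eps$, in time polynomial in $L$ and $1/\eps$. For a general positive quadratic form and $p=4$ this is NP--hard, being the problem of the $2\to4$ norm of a matrix \cite{BBHKSZ}.
\end{remark}

Theorem \ref{thm:level} is the case $\sigma=0$ of the following statement.

\begin{proposition}\label{prop:level}
Let $\sigma$ be rational with $|\sigma|\le\sigma_0$. In time polynomial in $|\G|$, in $1/\eps$ and in the bit length of $\sigma$, one can compute $\F^\sigma$ up to an error $\eps$, together with a piecewise linear $w$ such that $F^\sigma(\overline w)\le\F^\sigma+\eps$.
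\end{proposition}

\begin{proof}
Take the discretization of Appendix \ref{sec:app}, with $h=1/R$ and $R$ an integer of size $P/\eps$. It has polynomial size. By Lemma \ref{lem:disc}, it is enough to find a vector of discrete mass $\mu$ whose energy $F_h$ is within $\eps/4$ of the discrete minimum $\F_h$. We may also assume that $\F_h\le\ER/2$.

For $\lambda>\sigma_0$, the discrete action is as in setting (D). The proof of Lemma \ref{lem:action} applies to it without change. Hence, the multiplier $\lambda_h$ of a discrete minimizer satisfies
\[
\lambda_0/2\le\lambda_h\le P,\qquad J_{\lambda_h}=\F_h+\lambda_h\mu/2\le P .
\]
Let $\eps'$ be a small accuracy. Apply Proposition \ref{prop:list}, with accuracy $\eps'$, for every $\lambda\in\eps'\Z\cap[\lambda_0/4,P]$. One of these values satisfies $\lambda_h-\eps'\le\lambda\le\lambda_h$. By Proposition \ref{prop:red}, the corresponding list contains a vector $w$ with
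\[
M_\lambda(w)\le(1+C\eps')J_\lambda\le(1+C\eps')J_{\lambda_h}.
\]
By \eqref{dual}, the multiple of $w$ with discrete mass $\mu$ has energy at most $\F_h+P\eps'$. We choose $\eps'\le\eps/(16P)$, evaluate up to $\eps/16$ the energy of every normalized vector in the lists, and keep the best one.
\end{proof}

\section{Existence and non--existence: proof of Theorem \ref{thm:dec}}\label{sec:dec}

A ground state may lie arbitrarily far out on a half--line, with energy arbitrarily close to $\ER$. The next proposition shows that, even then, deepening the well lowers the level by a definite amount.

\begin{proposition}\label{prop:gap}
Let $-\sigma_0\le\sigma<\sigma+\eps\le\sigma_0$. If $F^\sigma$ has a ground state at mass $\mu$, then
\[
\F^{\sigma+\eps}\le\F^\sigma-c\,(\eps/n)^C .
\]
\end{proposition}

\begin{proof}
Let $u>0$ be a ground state, with multiplier $\lambda\ge\lambda_0$, and let $\theta:=\int_{\K}u^2dx$. Since $\F^{\sigma+\eps}\le\F^\sigma-\eps\theta/2$, we may assume that $\theta\le\theta_0$, where $\theta_0$ is a threshold of the form $c(\eps/n)^C$ which we are free to choose. The quantities $a,M,J$ refer to $(\lambda,\sigma)$, and $\widetilde a,\widetilde M$ to $(\lambda,\sigma+\eps)$.

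{\em Step 1. The ground state sits on one half--line.} Let $\phi$ be the even positive solution in $H^1(\R)$ of $-\phi''+\lambda\phi=\phi^{p-1}$. It satisfies
\begin{equation}\label{mech}
(\phi')^2=\lambda\phi^2-\f2p\phi^p .
\end{equation}
Each component of $\G\setminus\K$ is a half--line $(0,\infty)$ on which $u=\phi(\cdot-y)$, for some $y\in\R$. On the adjacent unit segment $e\subset\K$ we have
\begin{equation}\label{trace}
u(0)^2\le\|u\|_{L^2(e)}^2+2\|u\|_{L^2(e)}\|u'\|_{L^2(e)},
\end{equation}
so that $u(0)^2\le P\sqrt\theta$ by \eqref{apriori}. If $y\le0$ and $\theta_0$ is small, \eqref{mech} gives $-u'\ge\sqrt{\lambda_0}\,u/2$ on that half--line, whose mass is then at most $Cu(0)^2$. This cannot happen on all the components, as it would give $\mu\le P\sqrt\theta$. So $y>0$ on some component $\HH$. Set $t:=u(0)$ for this component, and $\G':=\G\setminus\HH$. Since $\HH$ carries at least half of the mass of $\phi$, we have $\lambda\le C$.

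{\em Step 2. Estimates on $\G'$.} For small $s>0$, define $y_s>0$ by $\phi(y_s)=s$. By \eqref{mech} and an integration by parts,
\begin{equation}\label{tails}
\int_{y_s}^\infty\phi^p\,dx=O(s^p),\qquad\int_{y_s}^\infty(\phi')^2+\lambda\phi^2\,dx=\sqrt\lambda\,s^2+O(s^p).
\end{equation}
Let $D:=\int_\R\phi^p\,dx=\int_\R(\phi')^2+\lambda\phi^2\,dx$ and $J_\R:=(\f12-\f1p)D$. Testing \eqref{Mbound} with translates of $\phi$ shows that $J\le J_\R$. On the other hand, $J=I(u)$ by Lemma \ref{lem:action}, and $\int_\HH u^p\,dx\ge D-Ct^p$ by \eqref{tails}. Thus \eqref{nehari} gives
\begin{equation}\label{outside}
J\ge J_\R-Ct^p,\qquad\int_{\G'}u^p\,dx+\tau\sum_{\vv\in V}u(\vv)^q\le Ct^p .
\end{equation}
Multiply the equation by $u$ and integrate over $\G'$. The boundary term is $t\,u'(0)$, which is at most $\sqrt\lambda\,t^2$ by \eqref{mech}. Hence
\[
a(u;\G')\le\sqrt\lambda\,t^2+Ct^p .
\]
In particular $\|u'\|_{L^2(e)}\le Ct$, and \eqref{trace} yields $\|u\|_{L^2(e)}^2\ge ct^2$. Therefore
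\begin{equation}\label{gain}
\widetilde a(u;\G')\le\big(\sqrt\lambda-c\eps+Ct^{p-2}\big)t^2 .
\end{equation}

{\em Step 3. Moving the soliton inwards.} For small $s\ge t$, let $w:=(s/t)u$ on $\G'$ and $w:=\phi(\cdot-y_s)$ on $\HH$. Then $w\in H^1(\G)$ and, by \eqref{tails} and \eqref{gain},
\[
\widetilde a(w)\le D-c\eps s^2+Cs^p,\qquad\int_\G w^p\,dx\ge D-Cs^p .
\]
By \eqref{Mbound} and \eqref{outside}, $\widetilde M(w)\le J_\R-c\eps s^2+Cs^p\le J-c\eps s^2+Cs^p$. Choose $s^{p-2}$ to be a small multiple of $\eps$. Since $t^2\le P\sqrt\theta$, a suitable choice of $\theta_0$ ensures that $t\le s$. By Lemma \ref{lem:action} we conclude that
\[
\F^{\sigma+\eps}\le\widetilde M(w)-\f{\lambda\mu}2\le J-\f{\lambda\mu}2-c\,\eps^{p/(p-2)}=\F^\sigma-c\,\eps^{p/(p-2)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
We may assume that $\eps\le\sigma_0$. Let $\gamma=c(\eps/n)^C$ be a rational lower bound for the gain in Proposition \ref{prop:gap}, and let $\Delta_\sigma:=\ER-\F^\sigma\ge0$. The number $\ER$ is an explicit integral of the soliton, and can be approximated by quadrature. So, by Proposition \ref{prop:level}, we can compute in polynomial time approximations $\widetilde\Delta_0,\widetilde\Delta_\eps$ of $\Delta_0,\Delta_\eps$ with error at most $\gamma/4$.

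If $\widetilde\Delta_0>\gamma/2$, then $\Delta_0>0$ and (i) holds by Lemma \ref{lem:ex}.

If $\widetilde\Delta_\eps\le\gamma/2$, then $\Delta_\eps<\gamma$ and (ii) holds by Proposition \ref{prop:gap} with $\sigma=0$.

In the remaining case $\Delta_0<\gamma$ and $\Delta_\eps>0$. Then $F^{-\eps}$ has no ground states by Proposition \ref{prop:gap}, whereas $F^\eps$ has one by Lemma \ref{lem:ex}. This is (iii).

The last claim follows by halving $\eps$ until the answer is (i) or (ii).
\end{proof}

\section{A defocusing standard nonlinearity: proof of Theorem \ref{thm:hard}}\label{sec:hard}

We use the minimum bisection problem, which is NP--hard \cite{GJS}. Given a simple graph with $2N$ vertices, it asks for the least number $B$ of edges joining a set of $N$ vertices to its complement. Adding one more edge between each pair of vertices increases $B$ by $N^2$. We may thus work with a connected multigraph $\Gamma$ with at most $4N^2$ edges.

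\begin{proof}[Proof of Theorem \ref{thm:hard}]
{\em Step 1. A discrete energy.} Set
\[
b:=\f{q(p-2)}{p(q-2)},\qquad\omega:=\f bq-\f1p>0,\qquad D(x):=\f{x^p}p-\f{bx^q}q+\omega x^2 .
\]
The function $x^{p-2}/p-bx^{q-2}/q$ attains its minimum $-\omega$ on $[0,\infty)$ only at $x=1$, and this minimum is non--degenerate. So $D(x)\ge c\dist(x,\{0,1\})^2$ for $x\ge0$. For $x\in[0,\infty)^{2N}$ let
\[
\Phi(x):=\sum_i\Big(\f{x_i^p}p-\f{bx_i^q}q\Big)+\zeta\sum_{ij\in\Gamma}(x_i-x_j)^2,\qquad\zeta:=c_0N^{-6},
\]
where $c_0$ is a small rational. On the indicator function of an optimal bisection, $\Phi=-\omega N+\zeta B$. We claim that
\begin{equation}\label{Philow}
|x|^2\le N+\f\zeta{8\omega}\qquad\Longrightarrow\qquad\Phi(x)\ge-\omega N+\zeta\Big(B-\f14\Big).
\end{equation}
We may assume that $\Phi(x)\le-\omega N+\zeta B$. Then the three nonnegative terms on the right of
\[
\Phi(x)+\omega N+\f\zeta8=\omega\Big(N+\f\zeta{8\omega}-|x|^2\Big)+\sum_iD(x_i)+\zeta\sum_{ij\in\Gamma}(x_i-x_j)^2
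\]
are at most $5\zeta N^2$. Hence $x$ is within $CN\sqrt\zeta$ of some $z\in\{0,1\}^{2N}$, and $\big||x|^2-N\big|\le C\zeta N^2$. If $c_0$ is small, this gives $|z|^2=N$ and $\sum_{ij}(x_i-x_j)^2\ge B-1/8$, which proves \eqref{Philow}.

{\em Step 2. The metric graph.} Let $d$ be a common denominator of $p$ and $q$, and let $\alpha:=Z^{-d}$, where $Z$ is a large multiple of $N$ times the denominator of $b\mu$. Set
\[
L:=\f\mu{N\alpha^2},\qquad e:=L\alpha^p,\qquad\nu:=bL\alpha^{p-q}.
\]
These numbers are rational, and $\nu$ is a positive integer because $p<q+2$. Let $\ell>0$ be such that $L/\ell$ is an integer larger than $\nu$.

Replace each vertex $i$ of $\Gamma$ with a \emph{site}. This consists of a vertex $o_i$, to which we attach $\nu-1$ terminal edges and $L/\ell-\nu+1$ loops, all of length $\ell$. A site has $\nu$ vertices and total length $L$. On it, the constant $\alpha x_i$ has mass $\mu x_i^2/N$ and energy $e(x_i^p/p-bx_i^q/q)$. For each edge $ij$ of $\Gamma$, join $o_i$ and $o_j$ by a \emph{link} of length $\alpha^2/(2e\zeta)$. Finally, attach a half--line to $o_1$. Call the resulting graph $\G$, and let $\F^-$ be the infimum of $F^-_{p,q}$ on $H^1_\mu(\G)$.

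{\em Step 3. Upper bound.} Let $x$ be the indicator function of an optimal bisection. Let $u=\alpha x_i$ on site $i$, let $u$ be linear on the links, and let it decay linearly to zero on the half--line over a length $\alpha^{1-p/2}$. The energy of the sites and the kinetic energy of the links add up to $e\Phi(x)$, and the sites carry mass $\mu$. The remaining mass is at most $CN^C\alpha^{3-p/2}$, and the remaining energy is at most $CN^C\alpha^{3-p/2}e$. Recall that $p<6$. Normalizing the mass, and taking $Z$ polynomially large in $N$, we get
\[
\F^-\le e\big(-\omega N+\zeta(B+1/8)\big)<0 .
\]

{\em Step 4. Lower bound.} Let $u\in H^1_\mu(\G)$ be nonnegative, with negative energy. By \eqref{GN}, $\|u'\|_2+\|u\|_\infty$ is bounded by a polynomial in the number $2N\nu$ of vertices, and so by a polynomial in $N$ that does not depend on $\ell$. Set $x_i:=u(o_i)/\alpha$. On site $i$ we have $|u-\alpha x_i|\le\sqrt\ell\,\|u'\|_2$. The energy of the link $ij$ is at least $e\zeta(x_i-x_j)^2$, and that of the half--line is nonnegative. Therefore
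\[
|x|^2\le N+CN^C\sqrt\ell,\qquad F^-_{p,q}(u,\G)\ge e\Phi(x)-CN^C\sqrt\ell .
\]
Taking $1/\ell$ polynomially large in $N$ and using \eqref{Philow}, we obtain
\[
\F^-\ge e\big(-\omega N+\zeta(B-3/8)\big).
\]
The graph $\G$ is built in time polynomial in $N$, and $1/(e\zeta)$ is polynomially bounded. By Steps 3 and 4, the value of $\F^-$ up to an error $e\zeta/10$ determines the integer $B$.
\end{proof}

\appendix
\section{Discretization}\label{sec:app}

Let $|\sigma|\le\sigma_0$, let $R\ge3$ be an integer, and let $\G_R:=\{x\in\G:\dist(x,V)\le R\}$. The total length of $\G_R$ is at most $2Rn$. Divide $\G_R$ into at most $CnR/h$ segments of rational length not exceeding $h\le1$, so that the vertices and the boundary points of $\G_R$ and of $\K$ are among the nodes. Let $\Omega$ be the set of nodes not on the boundary of $\G_R$. We identify $w\in\R^\Omega$ with its piecewise linear interpolant, extended by zero outside $\G_R$.

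The \emph{discrete mass} and the \emph{discrete energy} $F_h$ are obtained from $\|w\|_2^2$ and $F^\sigma(w)$ by applying the trapezoidal rule to $\int_\G w^2$, $\int_{\K}w^2$ and $\int_\G|w|^p$. The other terms are unchanged. Let $\F_h$ be the minimum of $F_h$ at discrete mass $\mu$. The discrete action is of type (D) for $\lambda>\sigma_0$, with $m_1$ given by the trapezoidal weights.

\begin{lemma}\label{lem:disc}
If $h\le1/P$, then $|\F_h-\F^\sigma|\le P(h+1/R)$. Moreover, if $w\in\R^\Omega$ has discrete mass $\mu$ and $F_h(w)\le1$, then $F^\sigma(\overline w)\le F_h(w)+Ph$.
\end{lemma}

\begin{proof}
{\em Step 1. Truncation.} Let $\F_R$ be the infimum of $F^\sigma$ over the functions in $H^1_\mu(\G)$ that vanish outside $\G_R$. Set $\sigma_e:=\sigma$ for a bounded edge $e$, and $\sigma_e:=0$ for a half--line. If $e$ is longer than $2R$, placing a truncated soliton on $e\cap\G_R$ shows that
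\begin{equation}\label{stub}
\F_R\le\ER-\sigma_e\mu/2+C/R .
\end{equation}
Let $u\in H^1_\mu(\G)$ satisfy $F^\sigma(u)\le\F^\sigma+1/R$. One of the layers $\{j<\dist(\cdot,V)<j+1\}$, $1\le j\le R-1$, carries mass at most $\mu/(R-1)$. Choose functions $\chi_1,\chi_2$ of $\dist(\cdot,V)$, with $\chi_1^2+\chi_2^2=1$ and $|\chi_i'|\le2$, such that $\chi_1=1$ before this layer and $\chi_1=0$ after it. By \eqref{apriori},
\[
F^\sigma(\chi_1u)+F^\sigma(\chi_2u)\le F^\sigma(u)+P/R .
\]
Split $\chi_2u$ into its restrictions to the edges. Together with $\chi_1u$, this gives pieces whose masses add up to $\mu$. By \eqref{sub}, a piece of mass $m$ vanishing outside $\G_R$ has energy at least $\f m\mu\F_R$. Any other piece is supported inside an edge $e$ longer than $2R$, at distance at least $1$ from $V$. Its energy is at least $\f m\mu(\ER-\sigma_e\mu/2)$, and so at least $\f m\mu(\F_R-C/R)$ by \eqref{stub}. Summing, we find $\F^\sigma\le\F_R\le\F^\sigma+P/R$.

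{\em Step 2. Quadrature.} For $r\in\{2,p\}$ and $u\in H^1(\G)$ vanishing outside $\G_R$, the error of the trapezoidal rule for $|u|^r$, on any union of segments, is at most
\[
h\int_\G\big|(|u|^r)'\big|\,dx\le rh\|u\|_\infty^{r-2}\|u\|_2\|u'\|_2 .
\]
Interpolation does not increase $\|u'\|_2$ and preserves the values at the vertices. Interpolating an almost minimizer for $\F_R$ and normalizing its discrete mass, we get $\F_h\le\F_R+Ph$ by \eqref{apriori}.

Conversely, let $w$ have discrete mass $\mu$ and $F_h(w)\le1$. By convexity $\|w\|_2^2\le\mu$, and the discrete integral of $|w|^p$ is at most $\mu\|w\|_\infty^{p-2}$. Hence \eqref{GN} gives $\|w'\|_2+\|w\|_\infty\le P$, as in \eqref{apriori}. All quadrature errors are thus at most $Ph$, and $F^\sigma(\overline w)\le F_h(w)+Ph$. In particular $\F^\sigma\le\F_h+Ph$ if $\F_h\le1$, and this inequality is trivial otherwise.
\end{proof}

\end{document}
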